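\documentclass[prb,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Electronic and ionic layering at liquid metal surfaces.
An exact transfer operator study.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The layering at the liquid-vapour interface of a metal is treated exactly
for a slab of classical ions in a laterally periodic cell. The forces and
the valence electronic density may be arbitrary many-body functions of the
ionic positions, provided that their range is finite. It is proved that
every nondegenerate damped oscillation of the ionic density profile
corresponds to a pole $q_*$ of the bulk structure factor $S_{ii}$. The
valence profile carries the same oscillation, multiplied by the value at
$q_*$ of $S_{ei}/(\sqrt{Z}S_{ii})$, where $S_{ei}$ is the electron-ion
structure factor and $Z$ the valence. The wavelength, the amplitude ratio
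and the phase shift are therefore bulk properties, to all orders in the
electron-ion coupling. An explicit phase shift is derived for the pseudoatom
used to interpret orbital free simulations of ten {\it sp-bonded} metals.
It increases strictly with the ratio of pseudoatom size to wavelength, and
for weak damping it switches from $0$ to $\pi$ when that ratio is 0.568.
For general electronic densities the size alone does not determine the phase.
\end{abstract}

\maketitle

\section{Introduction}

The atoms near the free surface of a liquid metal are arranged in layers.
X-ray reflectivity has detected them in Hg, Ga, In, K, Sn and Bi,
\cite{Xray,Tostmann} and several origins have been proposed. Rice and
coworkers \cite{Rice} invoked confinement of the ions by the edge of the
electron gas, whereas Chac\'on {\it et al.} \cite{Chacon} argued that any
liquid is layered if it can be kept cold enough. The Kohn-Sham simulations of
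Walker {\it et al.} \cite{Walker} for Na favoured confinement over Friedel
oscillations as the cause.

A systematic survey was made by Gonz\'alez, Gonz\'alez and Stott (GGS),
\cite{GGS,GGS05} who simulated ten metals by orbital free {\it ab initio}
molecular dynamics. They found that the wavelength $\lambda$ of the ionic
density profile (DP) follows the Wigner-Seitz radius $R_{\rm WS}$. They also
found that the valence electronic DP need not oscillate against the ionic one,
as it did in earlier calculations. \cite{Rice,Jesson} The relative phase goes
from about $\pi$ in the alkalis to about zero in Si. GGS reproduced this trend
by superposing rigid pseudoatoms of size $\sigma$, and sorted the metals into
groups according to $\sigma/\lambda$. The simulations have since been refined,
\cite{Later} but we know of no quantitative theory of the phase shift. The
$\sigma/\lambda$ rule gives neither its value nor its sign, and it does not
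say what happens when the electronic response is nonlinear.

Two lines of work bear on this problem. Following Fisher and Widom, \cite{FW}
Evans and coworkers \cite{Evans} used Ornstein-Zernike and density functional
arguments to relate the tail of a classical DP to the complex poles of the
bulk structure factor, and obtained amplitude and phase relations for
classical mixtures. Dressed charges evaluated at such poles appear in the
theory of electrolytes, \cite{Kjellander} and Ornstein-Zernike relations have
been extended to general observables. \cite{Hyper} For bulk metals, the ratio
$S_{ei}/S_{ii}$ defines a pseudoatom form factor. \cite{Chihara} Louis and
Ashcroft \cite{Louis} explained, within linear response, why its sign at the
main peak is negative for low valence and positive for high valence.

This paper joins those ideas and proves the resulting law directly from the
Boltzmann distribution of the ions. Let $q_*=k+i\alpha$ be the complex
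wavevector of a nondegenerate oscillation of the ionic DP, with wavelength
$\lambda=2\pi/k$ and decay length $1/\alpha$. We show that the relative
amplitude and the phase lag $\phi$ of the valence oscillation are given by
\begin{equation}
|F(q_*)|\,e^{-i\phi}=F(q_*),\qquad
F(q)=\frac{S_{ei}(q)}{\sqrt{Z}\,S_{ii}(q)} .
\label{main}
\end{equation}
The proof does not use linear response, pair potentials, a closure relation
or an approximate free energy, and it holds at any temperature. It does
require a finite range and a finite cross section, both of which may be as
large as desired. We then derive the $\sigma/\lambda$ rule as a special case,
make it quantitative and determine its limits. All the results are
analytical, and no simulation is reported.

\section{Theory}

We consider $N$ classical ions at inverse temperature $\beta$, in a cell which
is periodic along $x$ and $y$, with side $L_0$, and unbounded along $z$. The
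depth $z$ is measured from the outermost ion into the liquid. In the
Born-Oppenheimer approximation each configuration $X$ has an energy $E(X)$
and a valence density. We write $\hat\rho(z)$ and $\hat n(z)$ for its ionic
and valence densities, averaged over the cross section and over a narrow
histogram bin centred at $z$. Three assumptions are made.

(i) No two ions are closer than $d$, and the depths of consecutive ions differ
by less than $D$, where $0<d<D$. This excludes overlap of the cores and
evaporation.

(ii) There is a finite range $\ell>D$ with the following properties. The
energy $w$ needed to add an ion below all the others is bounded, and depends
only on the ions less than $\ell$ above it. The density $\hat n(z)$ is
bounded, and depends only on the ions within $\ell/2$ of the plane $z$.

(iii) The energy and the valence density respect translations, the lateral
point symmetries of the cell and the reflection $z\to-z$.

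Assumption (ii) is a strict form of Kohn's nearsightedness. \cite{Kohn} It
allows embedded atom or machine-learned energies and densities with any
cutoff, and it allows the electrons to behave quite differently at the
surface and in the bulk. It omits algebraic tails, to which we return in
Sec.~\ref{friedel}.

The {\it window} $\omega_z$ is the set of ions within $\ell/2$ of the plane
$z$, with depths referred to that plane. Inside the slab a window obeys (i),
and the gaps next to its two edges are also smaller than $D$. We denote by
$\int d\omega$ the integral over the ordered positions, summed over the number
of ions, and we put $(f,g)=\int d\omega\,fg$. The hard core limits the number
of ions in a window to some $m$, so this measure is finite. A {\it local
observable} is $\hat Q(z)=Q(\omega_z)$, with $Q$ bounded and invariant under
the lateral symmetries. Its mirror image is denoted by $JQ$. Both $\hat\rho$
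and $\hat n$ are local observables and are even under $J$.

The method is that of transfer operators for one-dimensional systems.
\cite{vanHove} We use Jentzsch's theorem \cite{Jentzsch} in the following
form. An integral operator with a bounded and strictly positive kernel, on a
space of finite measure, has a positive and algebraically simple eigenvalue
which exceeds all the others in modulus. Its left and right eigenfunctions are
positive, and no other eigenvalue has a positive eigenfunction.

First we take the limit $N\to\infty$ of an isolated slab. We order the ions by
depth and attach to each one the window which has that ion on its lower edge.
The operator which adds the next ion is
\begin{equation}
(Kf)(\omega)=\int d\vec R\;e^{-\beta w}f(\omega'),
\label{K}
\end{equation}
where $\vec R$ runs over the positions allowed by (i) and $\omega'$ is the
window of the new ion. After $m+2$ steps the window contains new ions only, so
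$K^{m+2}$ has a bounded kernel. This kernel is strictly positive, because any
two windows can be joined by ions whose spacings in depth lie between $d$ and
$D$. Hence $\zeta Kh=h$ for some $\zeta>0$ and some bounded $h>0$, and
$\zeta^NK^N1$ converges uniformly to a positive multiple of $h$.

The probability density of the first $j$ ions is proportional to
$e^{-\beta E}K^{N-j}1$. It therefore tends to $C\zeta^je^{-\beta E}h$, with
$C$ independent of $j$. Now let $z>\ell/2$, and integrate over the first ion
below the plane $z+\ell/2$. The configuration $X$ of all the ions above that
plane, whose number is $|X|$, has the probability density
\begin{equation}
C\,\zeta^{|X|}e^{-\beta E(X)}\,\psi(\omega_z).
\label{prob}
\end{equation}
Here $\psi=\zeta\int d\vec R\,e^{-\beta w}h$, with $\vec R$ restricted to lie
below the window. This function is bounded and positive. No wall or external
pressure has been applied.

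Next we introduce the operator which advances the window by a distance $t$,
\begin{equation}
(T_tf)(\omega)=\sum_{j\ge0}\frac{\zeta^j}{j!}\int d\vec R_1\cdots d\vec R_j\,
e^{-\beta\Delta E}f(\omega').
\label{T}
\end{equation}
The new ions lie in the slice of thickness $t$ below $\omega$, they obey (i),
and they leave a final gap smaller than $D$. The energy $\Delta E$ is the sum
of their $w$'s, and $\omega'$ is the displaced window. By (ii) the integrand
does not involve the ions above $\omega$, so that $T_{t+s}=T_tT_s$. Iterating
$h=\zeta Kh$ until an ion falls below the displaced window gives
$T_t\psi=\psi$.

For $t\ge\ell$ the operator $T_t$ has a bounded kernel, and so it is compact
on $L^2$. For large $t$ the kernel is strictly positive, since any long enough
interval can be divided into pieces with lengths between $d$ and $D$. As
$\psi>0$, the dominant eigenvalue is 1. We call its left eigenfunction
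$\chi>0$, with $(\chi,\psi)=1$.

We fix a large depth $z_0$, and let $v(\omega)>0$ be the weight
$C\zeta^{|X|}e^{-\beta E}$ integrated over the ions above the window
$\omega_{z_0}=\omega$. It is bounded and $(v,\psi)=1$. Equation (\ref{prob})
then gives the profile of any local observable and, at infinite depth, the
bulk correlations:
\begin{eqnarray}
\langle\hat Q(z)\rangle&=&(v,T_{z-z_0}Q\psi), \label{prof}\\
\langle\hat Q'(0)\hat Q(t)\rangle_0&=&(\chi Q',T_tQ\psi). \label{bulk}
\end{eqnarray}
Only laterally invariant functions enter these formulae, and from now on $T_t$
is restricted to them.

The surface appears only through $v$, which includes all the capillary waves
allowed by the cell. A wall or a rigid substrate which acts down to a finite
depth, in contact with the same bulk state, just replaces $v$ by another
function. The same is true if depths are measured from another plane $z_s$
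determined by that region, such as the mean depth of the hundred outermost
ions. The profile is then an integral over a bounded range of $z_s$ of terms
like (\ref{prof}), evaluated at $z+z_s$. By the semigroup property it again
has the form (\ref{prof}), with a larger $z_0$.

To expand these expressions, choose any $\gamma>0$. Let $\Pi$ be the spectral
projector of $T_\ell$ on its eigenvalues of modulus at least
$e^{-\gamma\ell}$. It has finite rank and commutes with $T_t$. Writing
$t=j\ell+s$, with $\ell\le s<2\ell$, the spectral radius formula gives
$\|T_t(1-\Pi)\|=O(e^{-\gamma t})$. On the range of $\Pi$ the $T_t$ form a
measurable semigroup of invertible matrices, which must be an exponential.
Thus
\begin{equation}
T_t=e^{iMt}\,\Pi+O(e^{-\gamma t})
\label{spec}
\end{equation}
for a finite matrix $M$. One eigenvalue of $M$ is zero and corresponds to
$\psi$. By Jentzsch's theorem all the others, which we call {\it modes}, have a
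positive imaginary part. Since $T_t$ is real, the oscillatory modes occur in
pairs $\pm k+i\alpha$.

A mode $q_*$ is {\it nondegenerate} if it is a simple eigenvalue of $M$. Let
$\psi_*$ and $\chi_*$ be its right and left eigenfunctions, with
$(\chi_*,\psi_*)=1$. Its contributions to (\ref{prof}) and (\ref{bulk}) are,
respectively,
\begin{equation}
a\,r(Q)\,e^{iq_*z}\qquad\mbox{and}\qquad l(Q')\,r(Q)\,e^{iq_*t},
\label{terms}
\end{equation}
where
\begin{eqnarray}
&&a=(v,\psi_*)\,e^{-iq_*z_0},\nonumber\\
&&r(Q)=(\chi_*,Q\psi),\qquad l(Q')=(\chi Q',\psi_*).
\end{eqnarray}
Neither $r$ nor $l$ vanishes identically, because $\psi$ and $\chi$ are
positive.

Finally, we relate $l$ to $r$. Consider slabs of fixed thickness $H$, with
weights $\zeta^{|X|}e^{-\beta E}$. By (\ref{spec}), applied on both sides, the
correlations at their centre tend to (\ref{bulk}) as $H\to\infty$. These slabs
are symmetric under reflection, and so (\ref{bulk}) is unchanged by
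$(Q',Q)\to(JQ,JQ')$. Different exponentials are linearly independent, whence
\begin{equation}
l(Q')\,r(Q)=l(JQ)\,r(JQ').
\end{equation}
Fixing a $Q$ with $r(Q)\ne0$, we obtain
\begin{equation}
l(Q')=c\;r(JQ')
\label{recip}
\end{equation}
for every $Q'$. The constant $c$ is nonzero, since $l$ is not identically zero.

\section{Results}

Equations (\ref{prof}) and (\ref{spec}) show that, up to an error
$O(e^{-\gamma z})$ with $\gamma$ arbitrary, every profile is its bulk value
plus a finite sum of damped modes. Degenerate modes may carry polynomial
prefactors. The statements below hold for each nondegenerate mode separately,
whether or not it is the slowest one.

\subsection{Ionic density profiles.}

Let $\rho_0$ and $n_0=Z\rho_0$ be the bulk densities, and let $\delta$ denote
the deviation from the mean. The structure factors for wavevectors along $z$
are
\begin{eqnarray}
S_{ii}(q)&=&\frac{L_0^2}{\rho_0}\int dt\,e^{-iqt}
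\langle\delta\hat\rho(0)\,\delta\hat\rho(t)\rangle_0,\nonumber\\
S_{ei}(q)&=&\frac{L_0^2}{\sqrt{\rho_0n_0}}\int dt\,e^{-iqt}
\langle\delta\hat\rho(0)\,\delta\hat n(t)\rangle_0 .
\label{S}
\end{eqnarray}
They contain a common factor due to the bin, which has no zeros off the real
axis and cancels in $F$.

The integrals over $t<0$ are analytic in the upper half plane. In those over
$t>0$ each mode can produce a pole, and the remainder in (\ref{spec}) gives a
function which is analytic for ${\rm Im}\,q<\gamma$. Both structure factors
are therefore meromorphic in the upper half plane. By (\ref{terms}) and
(\ref{recip}), near $q_*$ we have
\begin{eqnarray}
S_{ii}(q)&=&\frac{L_0^2}{\rho_0}\,\frac{c\,r(\rho)^2}{i(q-q_*)}
+\mbox{regular},\nonumber\\
S_{ei}(q)&=&\frac{L_0^2}{\sqrt{\rho_0n_0}}\,
\frac{c\,r(\rho)\,r(n)}{i(q-q_*)}+\mbox{regular}.
\label{res}
\end{eqnarray}

The amplitude of the mode in the ionic DP is $a\,r(\rho)$. If it is nonzero,
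so is $c\,r(\rho)^2$. Consequently, {\it every nondegenerate mode present in
the ionic DP is a pole of the bulk $S_{ii}$.}

Conversely, a nondegenerate mode which is a pole of $S_{ii}$ appears in the
ionic DP unless $a=0$. Such a cancellation is removed by an arbitrarily weak
change of the surface forces. Indeed, an extra energy $\eta\,\hat Q(z_0)/\beta$
makes $a$ proportional to $(ve^{-\eta Q},\psi_*)$. This is analytic in $\eta$,
and its derivative $-(vQ,\psi_*)$ is nonzero for a suitable $Q$, because
$v>0$. Apart from this accident, such a pole with $k\ne0$ implies a layered
free surface.

It also follows that metals for which $S_{ii}$ is the same function of
$qR_{\rm WS}$ have the same possible values of $\lambda/R_{\rm WS}$, whatever
their valence or their surface forces. This is the exact counterpart of the
scaling found by GGS. Their data give $\lambda/R_{\rm WS}$ between 1.43 and
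1.50 for the nine metals with about twelve neighbours in the bulk (Table
\ref{tab}). The exception, 1.63, occurs for Si, which has about six.

The modes are weighted differently at the surface and in the bulk, so fits to a
single exponential need not agree when several of them matter. Tostmann {\it et
al.} \cite{Tostmann} found similar surface and bulk decay lengths in In. They
found different ones in Ga, whose main peak has a shoulder.

\subsection{Atomic structure of the layers.}

The number of pairs of neighbours, or of triplets with a bond angle in a given
interval, whose central ion lies in the bin at $z$ is a local observable once
$\ell$ is large enough. The unknown $a$ is common to all observables. Hence
the amplitude of any such profile, divided by that of the ionic DP, is the bulk
quantity $r(Q)/r(\rho)$.

For example, the coordination number is
$\nu(z)=\langle\hat Q(z)\rangle/\langle\hat\rho(z)\rangle$, with $\hat Q$ the
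density of pairs. If $\nu_0$ is its bulk value, the slowest mode enters
$\nu(z)$ with the amplitude
\begin{equation}
\frac{a\,r(\rho)}{\rho_0}\left[\frac{r(Q)}{r(\rho)}-\nu_0\right].
\end{equation}
The tail of the ionic DP and the bulk correlations thus fix the approach of
the local structure to its bulk form.

\subsection{Electronic structure.}

\subsubsection{Exact amplitude and phase relation.}

Suppose that the nondegenerate mode $q_*$ is present in the ionic DP. We
normalize both DPs by their bulk values and divide the valence amplitude by
the ionic one. Equations (\ref{terms}) and (\ref{res}) give
\begin{equation}
\frac{a\,r(n)/n_0}{a\,r(\rho)/\rho_0}=\frac{r(n)}{Z\,r(\rho)}
=\lim_{q\to q_*}\frac{S_{ei}(q)}{\sqrt Z\,S_{ii}(q)}=F(q_*),
\end{equation}
which proves Eq.~(\ref{main}). The pair of modes $\pm k+i\alpha$ thus
contributes
\begin{eqnarray}
\mbox{ions:}&&A\,e^{-\alpha z}\cos(kz+\theta),\nonumber\\
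\mbox{electrons:}&&|F(q_*)|\,A\,e^{-\alpha z}\cos(kz+\theta-\phi)
\label{real}
\end{eqnarray}
to the normalized DPs. Only $A$ and $\theta$ depend on the interface. The
electronic spill-out, the capillary waves and the presence of a substrate
cannot alter $|F(q_*)|$ or $\phi$. By (\ref{terms}), the same amplitude ratio
and lag relate the planar electron-ion and ion-ion correlations of the bulk,
so they can be obtained without simulating a surface.

Reflection symmetry makes $F$ real on the real axis. An intermediate phase is
therefore a consequence of the damping. If $F$ decreases through a simple real
zero $q_0$, then $F(q_*)=|F'(q_0)|(q_0-k-i\alpha)[1+O(|q_*-q_0|)]$, and
\begin{equation}
\phi={\rm arccot}\,\frac{q_0-k}{\alpha}+O(|q_*-q_0|),
\label{node}
\end{equation}
with the arccotangent taken in $(0,\pi)$. The two sides of this crossover are
the high and low valence classes of Louis and Ashcroft. \cite{Louis} Its width
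in $k$ is set by the inverse decay length.

\subsubsection{The model pseudoatom.}

If the valence density is a superposition of rigid pseudoatoms, $F$ is their
normalized Fourier transform. This also follows by convolving (\ref{real})
with the pseudoatom, which is legitimate whenever the latter decays faster than
any exponential. GGS found that the projected shape $\exp(-|z/\sigma|^3)$
reproduces their self-consistent DPs. For this shape
\begin{equation}
F(q)=\sum_{j\ge0}(-1)^jc_j(\sigma q)^{2j},\quad
c_j=\frac{\Gamma(\frac{2j+1}{3})}{\Gamma(\frac13)\,(2j)!}.
\label{series}
\end{equation}
We put $\epsilon=\alpha/k$ and
\begin{equation}
y=\frac{(\sigma q_*)^2}{10}
=\frac{2\pi^2}{5}\left(\frac{\sigma}{\lambda}\right)^2(1+i\epsilon)^2 .
\end{equation}
We consider $0<\sigma/\lambda\le0.64$, which includes all ten metals, and
$0<\epsilon\le0.2$. Then $|y|<1.7$, ${\rm Re}\,y<1.62$ and
$0<{\rm Im}\,y<0.65$.

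The alternating series (\ref{series}) changes sign at $y_0=1.27385$. We factor
out this zero and write
\begin{equation}
F=(1-y/y_0)\,e^{-\kappa y}\,G(y),
\label{fact}
\end{equation}
with $\kappa=10c_1-1/y_0=1.08139$. The function $G=1+\sum_{j\ge2}g_jy^j$ is
entire. Multiplication of the series gives $g_2=-0.02954$, $g_3=-0.00265$,
$g_4=1.33\times10^{-4}$, $g_5=4.0\times10^{-5}$, $|g_6|<4\times10^{-6}$ and
$|g_7|,|g_8|<10^{-6}$.

To bound the other coefficients, note that $c_1=0.186641$, that
$c_2=0.014041<c_1^2/2$, and that
\begin{eqnarray}
\frac{c_{j+3}}{c_j}&=&\frac{1}{36(j+1)(j+3)(2j+3)(2j+5)}\nonumber\\
&<&\frac{c_1^3}{(j+1)(j+2)(j+3)} .
\end{eqnarray}
By induction $c_j\le c_1^j/j!$. As the pseudoatom is positive,
\begin{equation}
|F(q)|\le F(i\,{\rm Im}\,q)\le\exp[5c_1(|y|-{\rm Re}\,y)]
\end{equation}
for any complex $q$, with $y=(\sigma q)^2/10$. Since $5c_1<\kappa$, on the
circle $|y|=8$ we have $|G|\le e^{8\kappa}/(8/y_0-1)<1100$. Cauchy's
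inequality gives $|g_j|<1100/8^j$, which we use for $j\ge9$. Summing absolute
values for $|y|\le1.7$, we find
\begin{eqnarray}
&&|G-1-g_2y^2-g_3y^3|<0.0033,\qquad |G|>0.89,\nonumber\\
&&|G'|<0.14,\qquad |(yG')'|<0.37 .
\label{bounds}
\end{eqnarray}
Hence $|G'/G|<0.16$ and $|(yG'/G)'|<0.5$.

The phase lag follows from (\ref{fact}):
\begin{equation}
\phi={\rm arccot}\,\frac{y_0-{\rm Re}\,y}{{\rm Im}\,y}
+\kappa\,{\rm Im}\,y-\arg G(y).
\label{phi}
\end{equation}
By (\ref{bounds}), replacing $G$ with $1+g_2y^2+g_3y^3$ changes $\phi$ by less
than $0.3^\circ$. Three properties hold throughout the stated range.

First, $\phi$ increases strictly with $\sigma/\lambda$ at fixed $\epsilon$. The
argument of the arccotangent decreases as $|y|$ grows. The derivative of the
other two terms with respect to $\ln|y|$ is ${\rm Im}(\kappa y-yG'/G)$. Since
$yG'/G$ is real on the real axis, this derivative exceeds
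$(\kappa-0.5)\,{\rm Im}\,y>0$.

Second, $0<\phi<\pi$. The sum of the last two terms in (\ref{phi}) lies between
$0$ and $1.25\,{\rm Im}\,y$. The first term is positive and smaller than
$\pi-\arctan({\rm Im}\,y/0.35)$. This arctangent exceeds $1.25\,{\rm Im}\,y$ at
${\rm Im}\,y=0.65$, and by concavity at all smaller positive values. Each
valence maximum therefore lies on the liquid side of the nearest ionic maximum.

Third, when $\epsilon\to0$ the lag tends to $0$ below, and to $\pi$ above, the
threshold
\begin{equation}
(\sigma/\lambda)_c=\frac{\sqrt{10\,y_0}}{2\pi}=0.568 .
\label{thr}
\end{equation}
This number involves no fit to the simulated phases. It falls in the middle of
the intermediate group of GGS, $0.55\le\sigma/\lambda\le0.59$.

\begin{table}
\caption{Phase lag $\phi$, in degrees, and amplitude ratio $|F|$ from
Eqs.~(\ref{fact}) and (\ref{phi}), for two assumed values of the damping
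$\epsilon$. The ratios $\lambda/R_{\rm WS}$ and $\sigma/\lambda$ are obtained
from Table II of Ref.~\onlinecite{GGS}.}
\label{tab}
\begin{tabular}{lcccccc}
\hline
 & & & \multicolumn{2}{c}{$\epsilon=0.07$} &
\multicolumn{2}{c}{$\epsilon=0.12$}\\
Metal & $\;\lambda/R_{\rm WS}\;$ & $\;\sigma/\lambda\;$ &
$\;\;\phi\;\;$ & $|F|$ & $\;\;\phi\;\;$ & $|F|$\\
\hline
Li & 1.46 & 0.640 & 162 & 0.051 & 156 & 0.065\\
Na & 1.45 & 0.620 & 153 & 0.045 & 146 & 0.062\\
K  & 1.48 & 0.624 & 155 & 0.046 & 148 & 0.063\\
Rb & 1.43 & 0.630 & 158 & 0.048 & 152 & 0.063\\
Cs & 1.44 & 0.630 & 158 & 0.048 & 152 & 0.063\\
Mg & 1.44 & 0.577 & 113 & 0.034 & 115 & 0.058\\
Ba & 1.47 & 0.589 & 128 & 0.036 & 125 & 0.058\\
Al & 1.46 & 0.548 &  72 & 0.040 &  89 & 0.065\\
Tl & 1.50 & 0.440 &  19 & 0.178 &  31 & 0.189\\
Si & 1.63 & 0.453 &  21 & 0.155 &  35 & 0.167\\
\hline
\end{tabular}
\end{table}

GGS do not quote decay lengths. The x-ray values \cite{Tostmann} are 5.5~\AA\
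for Ga and 3.5~\AA\ for In, with spacings of 2.56 and 2.69~\AA, and they
correspond to $\epsilon=0.07$ and $0.12$. Table \ref{tab} evaluates the
formulae for both. Either choice recovers the three groups of
Ref.~\onlinecite{GGS}, as well as the separation of Al from Mg and Ba made in
Ref.~\onlinecite{GGS05}. It also accounts for the weakness of the valence
oscillations. Those papers describe the phases only qualitatively, so the
angles are predictions. In particular, the alkalis should fall short of
opposite phase by roughly $20^\circ$ to $35^\circ$.

X-rays see the core electrons too. If there are $Z_c$ of them, with normalized
form factor $f_c$, the factor for the total DP is $(ZF+Z_cf_c)/(Z+Z_c)$. When
the core term is the larger one, the phases of the total and core DPs differ by
at most $\arcsin|ZF/(Z_cf_c)|$. For the Li entries of Table \ref{tab} this is
below $4^\circ$ as long as $|f_c(q_*)|>1/2$.

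\subsubsection{Other shapes and nonlinear response.}

Part of the size rule is independent of the shape. Consider any nonnegative
spherical pseudoatom with root mean square radius $r_0$. At real $k$ its form
factor is the average of the spherical Bessel function $j_0(x)$, with $x=kr$.
The second derivative of $j_0$ with respect to $x^2$ is $j_2(x)/(4x^2)$, which
is positive for $x<5.76$. In that interval $j_0$ lies above its tangent at
$x=\pi$, namely $(1-x^2/\pi^2)/2$. For larger $x$ the tangent is below $-1$, so
the inequality holds everywhere. Averaging it gives
\begin{equation}
F(k)\ge\frac12\left(1-\frac{4r_0^2}{\lambda^2}\right).
\end{equation}
For weak damping, opposite phase thus requires $r_0>\lambda/2$. The constant is
sharp, since a thin shell with a slightly larger radius has $F(k)<0$. The GGS
pseudoatom has $r_0^2=3\sigma^2/\Gamma(1/3)$, so $r_0<\lambda/2$ means
$\sigma/\lambda<0.472$. In this limit Tl and Si would be in phase for any
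nonnegative pseudoatom of the same radius.

A large size, on the other hand, is not sufficient. A Gaussian has
$F=\exp(-q^2r_0^2/6)$ and $\phi=k\alpha r_0^2/3$, which vanishes with the
damping for every $r_0$.

Nor does the density of a single atom determine the phase when the response is
nonlinear. This can be seen in the Zernike-Prins chain, \cite{ZP} which also
provides an independent check of Eq.~(\ref{main}). Its spacings are independent,
with a probability density $p(t)$ on $[d,D]$ whose transform is
$P(q)=\int dt\,p(t)e^{-iqt}$. The transform of the ionic DP is $1/[1-P(q)]$.
None of its damped poles is purely imaginary, because $P(i\alpha)>1$ for
$\alpha>0$. If $p$ is concentrated near $\bar t$, Hurwitz's theorem gives a
simple pole $q_*$ near $2\pi/\bar t$.

Let an isolated atom have the form factor $f(q)$. Let each pair of neighbours
transfer a charge $bZ/2$ from each partner to a cloud of the same shape at their
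midpoint. Up to an entire function, the transform of the valence DP is then
\begin{equation}
Zf(q)\,\frac{1-b+bP(q/2)}{1-P(q)} .
\end{equation}
In the bulk, summing over the neighbours on both sides gives
\begin{eqnarray}
S_{ii}&=&\sum_\pm\frac{1}{1-P(\pm q)}-1,\nonumber\\
\frac{S_{ei}}{\sqrt Z f}&=&(1-b)S_{ii}+b\sum_\pm\frac{P(\pm q/2)}{1-P(\pm q)} .
\end{eqnarray}
The surface and bulk expressions both yield the ratio
$f(q_*)[1-b+bP(q_*/2)]$ at the pole, as Eq.~(\ref{main}) requires. Since
$P(q_*/2)\approx-1$, the bonds reverse the phase near $b=1/2$, with no change in
the atomic size or in $\lambda$.

\subsubsection{Friedel tails.}
\label{friedel}

In linear screening theory the pair potential and the pseudoatom both have a
tail $\cos(2k_Fr)/r^3$, where $k_F$ is the Fermi wavevector. At large distances
its integral over a plane is proportional to $\tau(z)=\sin(2k_F|z|)/z^2$. We set
$\tau=0$ for $|z|<\ell$ and treat this planar part to first order, in the
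spirit of the usual treatment of long-range forces. \cite{EGM} The valence
density acquires a term $u'\,\tau*\hat\rho$, and the energy a term
\begin{equation}
E_1=\frac{uL_0^2}{2}\iint ds\,ds'\,\tau(s-s')\,\hat\rho(s)\,\hat\rho(s').
\end{equation}
Let $V=\tau*\langle\hat\rho\rangle$. The first order change of a profile is
$-\beta\langle\delta\hat Q(z)E_1\rangle$, that is,
\begin{eqnarray}
&&-\beta uL_0^2\int ds\,\langle\delta\hat Q(z)\,\delta\hat\rho(s)\rangle V(s)
\label{first}\\
&&-\frac{\beta uL_0^2}{2}\iint ds\,ds'\,\tau(s-s')
\langle\delta\hat Q(z)\,\delta\hat\rho(s)\,\delta\hat\rho(s')\rangle .\nonumber
\end{eqnarray}

By (\ref{spec}), both correlation functions decay exponentially with the
largest separation, and they approach their bulk values exponentially with
depth. The second term is therefore a constant, up to exponentially small
corrections. The ionic DP is a step plus an exponentially decaying function.
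Integrating by parts for the step, and expanding $(z-s)^{-2}$ for the rest, we
obtain
\begin{eqnarray}
V(z)&=&V(\infty)+W(z)+O(z^{-3}),\nonumber\\
W(z)&=&B\cos(2k_Fz+\theta_F)/z^2,
\end{eqnarray}
with constants $B$ and $\theta_F$. For $Q=\rho$ and $Q=n$ the bulk correlation
in the first term of (\ref{first}) is even, and so it multiplies $W$ by its real
transform at $2k_F$. Apart from constants and terms $O(z^{-3})$, the DPs change
by
\begin{eqnarray}
\Delta\rho&=&-\beta u\rho_0S_{ii}(2k_F)\,W(z),\nonumber\\
\Delta n&=&\left[u'-\beta u\rho_0\sqrt Z\,S_{ei}(2k_F)\right]W(z).
\end{eqnarray}
To this order the algebraic tails have wavelength $\pi/k_F$, and their relative
phase is exactly $0$ or $\pi$. They cannot by themselves produce the
intermediate phases of Mg, Ba and Al.

\section{Conclusions}

An exact relation has been derived between the valence electronic and ionic
oscillations at a liquid metal surface. For any many-body forces and electronic
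response of finite range, each nondegenerate oscillation of the ionic DP is a
pole of the bulk structure factor. The accompanying valence oscillation is
fixed by $S_{ei}/S_{ii}$ at that pole, and the interface sets only their common
complex amplitude.

The empirical $\sigma/\lambda$ rule is the special case of rigid pseudoatoms of
a given shape. For the shape used by GGS we have obtained the phase lag with an
error bound, proved that it is monotonic, determined its sign and located the
reversal at $\sigma/\lambda=0.568$. A Gaussian pseudoatom and a chain with bond
charges both violate the size rule, whereas Eq.~(\ref{main}) holds for them.

The treatment has limits. It does not establish that a given Hamiltonian has a
weakly damped nondegenerate mode, nor does it calculate the constant
$\lambda/R_{\rm WS}\approx1.45$. Both are reduced to questions about the bulk.
The expansion is asymptotic in depth and need not be accurate in the outermost
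layer, and the limit $L_0\to\infty$ has not been taken. Finally, the functional
used by GGS has algebraic tails, so the exact result applies to finite-range
representations of it. The Friedel tails have been included only through their
planar part and to first order.

\begin{thebibliography}{99}

\bibitem{Xray} O. M. Magnussen {\it et al.}, Phys. Rev. Lett. {\bf 74}, 4444
(1995); M. J. Regan {\it et al.}, {\it ibid.} {\bf 75}, 2498 (1995);
O. Shpyrko {\it et al.}, Phys. Rev. B {\bf 67}, 115405 (2003); {\bf 70}, 224206
(2004); P. S. Pershan {\it et al.}, {\it ibid.} {\bf 79}, 115417 (2009).

\bibitem{Tostmann} H. Tostmann {\it et al.}, Phys. Rev. B {\bf 59}, 783 (1999).

\bibitem{Rice} M. P. D'Evelyn and S. A. Rice, Phys. Rev. Lett. {\bf 47}, 1844
(1981); D. Chekmarev, M. Zhao and S. A. Rice, J. Chem. Phys. {\bf 109}, 768
(1998).

\bibitem{Chacon} E. Chac\'on {\it et al.}, Phys. Rev. Lett. {\bf 87}, 166101
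(2001).

\bibitem{Walker} B. G. Walker, N. Marzari and C. Molteni,
arXiv:cond-mat/0509609.

\bibitem{GGS} D. J. Gonz\'alez, L. E. Gonz\'alez and M. J. Stott, Phys. Rev. B
{\bf 74}, 014207 (2006); arXiv:cond-mat/0606171.

\bibitem{GGS05} L. E. Gonz\'alez, D. J. Gonz\'alez and M. J. Stott, J. Chem.
Phys. {\bf 123}, 201101 (2005); arXiv:cond-mat/0509719.

\bibitem{Jesson} B. J. Jesson and P. A. Madden, J. Chem. Phys. {\bf 113}, 5935
(2000).

\bibitem{Later} E. Chac\'on, P. Tarazona and L. E. Gonz\'alez, Phys. Rev. B
{\bf 74}, 224201 (2006); B. G. del Rio and L. E. Gonz\'alez, EPJ Web Conf.
{\bf 151}, 03003 (2017).

\bibitem{FW} M. E. Fisher and B. Widom, J. Chem. Phys. {\bf 50}, 3756 (1969).

\bibitem{Evans} R. Evans, J. R. Henderson, D. C. Hoyle, A. O. Parry and
Z. A. Sabeur, Mol. Phys. {\bf 80}, 755 (1993); R. Evans, R. J. F. Leote de
Carvalho, J. R. Henderson and D. C. Hoyle, J. Chem. Phys. {\bf 100}, 591 (1994).

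\bibitem{Kjellander} R. Kjellander and D. J. Mitchell, J. Chem. Phys.
{\bf 101}, 603 (1994).

\bibitem{Hyper} F. Samm\"uller, S. Robitschko, S. Hermann and M. Schmidt,
Phys. Rev. Lett. {\bf 133}, 098201 (2024).

\bibitem{Chihara} J. Chihara, J. Phys. F {\bf 17}, 295 (1987).

\bibitem{Louis} A. A. Louis and N. W. Ashcroft, Phys. Rev. Lett. {\bf 81}, 4456
(1998); see also J. A. Anta and A. A. Louis, Phys. Rev. B {\bf 61}, 11400
(2000).

\bibitem{Kohn} W. Kohn, Phys. Rev. Lett. {\bf 76}, 3168 (1996).

\bibitem{vanHove} L. van Hove, Physica {\bf 16}, 137 (1950). For the boundary
layers of atomic chains see S. Jansen, W. K\"onig, B. Schmidt and F. Theil,
arXiv:1904.06169.

\bibitem{Jentzsch} R. Jentzsch, J. Reine Angew. Math. {\bf 141}, 235 (1912);
H. H. Schaefer, {\it Banach Lattices and Positive Operators} (Springer, Berlin,
1974), Chap. V, Sec. 6.

\bibitem{ZP} F. Zernike and J. A. Prins, Z. Phys. {\bf 41}, 184 (1927).

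\bibitem{EGM} J. E. Enderby, T. Gaskell and N. H. March, Proc. Phys. Soc.
{\bf 85}, 217 (1965).

\end{thebibliography}

\end{document}
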